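\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\CC{\mathbb{C}}\def\Z{\mathbb{Z}}\def\N{\mathbb{N}}\def\QQ{\mathbb{Q}}
\def\cF{\mathcal{F}}\def\hF{\widehat{\mathcal{F}}}
\def\cS{\mathcal{S}}\def\cH{\mathcal{H}}
\def\Fl{\mathrm{Fl}}\def\Gr{\mathrm{Gr}}\def\ch{\mathrm{ch}}
\def\sgn{\mathrm{sgn}}\def\col{\mathrm{col}}
\def\csf{\mathsf{csf}}\def\asc{\mathsf{asc}}\def\des{\mathsf{des}}
\def\beq{\begin{equation}}\def\eeq{\end{equation}}

\title[Hessenberg degeneracy loci]{Hessenberg degeneracy loci and a skein valued Shareshian-Wachs theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

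\begin{document}

\begin{abstract}
We relax the vanishing conditions that define a generalized Hessenberg variety to an arbitrary chain of rank conditions. The resulting varieties are singular in general, and their intersection cohomology carries an action of $S_n$. We define a chromatic quasi-symmetric function with values in the skein algebra of a polygon and prove that its coefficients at noncrossing diagrams are the graded characters of these representations. The generalized Shareshian-Wachs theorem of Kiem and Lee is the extreme coefficient of this identity. The Laurent coefficients of the same function, in any triangulation of the polygon, compute the cohomology of smooth projective models. As an application, we obtain subtraction-free formulas for the induced sign characters of the Hecke algebra at all Kazhdan-Lusztig elements of $3412$-avoiding permutations, and at all their products.
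\end{abstract}

\maketitle

\section{Introduction}

The Shareshian-Wachs conjecture \cite{SW}, now a theorem of Brosnan-Chow \cite{BC} and Guay-Paquet \cite{GP}, expresses the $S_n$-character of a regular semisimple Hessenberg variety as a sum over the proper colorings of a graph. Kiem and Lee \cite[Theorem 4.6]{KL} extended it to weighted graphs and to the generalized Hessenberg varieties
\[X_h=\{V\in \Fl_I(n)\,:\, x:V_i\to \CC^n/V_{h(i)}\text{ vanishes for all }i\in I\}.\]
See also \cite[Example 5.13]{AN3}. These varieties are smooth. If we merely bound the ranks of the maps $V_i\to\CC^n/V_{h(i)}$, we get singular varieties, and one may ask whether colorings still compute their intersection cohomology.

By Lusztig's work \cite{Lus,AN1}, this is a question about the characters of Kazhdan-Lusztig elements $C'_w$, where $w$ runs over the permutations avoiding $3412$. Combinatorial formulas are known when $w$ avoids both $3412$ and $4231$ \cite{CHSS}, when $w$ is $321$-hexagon-avoiding \cite{KLS} and, most generally, when $C'_w$ is proportional to a product of Kazhdan-Lusztig elements of reversals \cite{CS}. Not every $C'_w$ has such a factorization \cite{PSSW}, and to our knowledge none is available for a general $3412$-avoiding $w$. Haiman \cite{Hai} had proposed to reduce every $C'_w$ to Hessenberg varieties. Abreu and Nigro \cite{AN2} showed that this fails for $w=62754381$, which avoids $3412$.

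In this paper, we answer the question for every partial flag variety and every chain of rank conditions. We call the resulting varieties \emph{Hessenberg degeneracy loci} and index them by noncrossing diagrams in a polygon (Definition \ref{d:locus}). Each color class of a proper coloring is drawn as a chain of chords in this polygon, and the chains are multiplied in the skein algebra. We prove that the coefficient of a diagram in the sum over all colorings is the character of the corresponding locus (Theorem \ref{t:main}). For the extreme diagram this is the theorem of Kiem and Lee (Example \ref{e:KL}).

The same function governs the birational models of these loci. Each triangulation of the polygon gives a family of smooth projective varieties, whose characters are the Laurent coefficients of our function (Theorem \ref{t:smooth}). Passing to a triangulation also removes all signs from the main theorem (Theorem \ref{t:positive}). Finally we treat arbitrary products of Kazhdan-Lusztig elements of $3412$-avoiding permutations (Theorem \ref{t:product}). This class contains all the elements treated in \cite{CHSS,KLS,CS}.

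Several ingredients are borrowed. Schubert varieties of $3412$-avoiding permutations were compared with those in Grassmannians by Lascoux \cite{Las} and, through the graph of a matrix, by Singh \cite{Sin}. The recursion in Lemma \ref{l:standard} is the usual one for cup diagrams \cite{FK}. The pairing of quantum matrices with the Hecke algebra and the use of quantum minors for induced sign characters come from \cite{Du,KS}. The towers in \S\ref{s:models} are Zelevinsky's \cite{Zel}. The new step is Proposition \ref{p:key}, which produces Kazhdan-Lusztig elements from a quantum matrix made of chords. Unlike the proof in \cite{KL}, ours relies on Lusztig's theorem.

We work over $\CC$ and write $[m]=\{1,\dots,m\}$. Throughout, $q=v^2=A^4$.

\section{Hessenberg degeneracy loci}\label{s:loci}

In this section, we define the loci and the $S_n$-action on their intersection cohomology.

\subsection{Staircases and diagrams}
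Fix a regular semisimple $x\in G=\mathrm{GL}_n(\CC)$ and a set $I=\{i_1<\dots<i_{N-1}\}\subset[n-1]$. Put $i_0=0$, $i_N=n$ and $n_k=i_k-i_{k-1}$. Let $\Fl_I(n)=G/P$ be the variety of flags $(V_i)_{i\in I}$, with $V_0=0$ and $V_n=\CC^n$. Let $E$ be the standard flag and $B\subset P$ the standard Borel subgroup.

A \emph{staircase} $\sigma$ is a partition of $[2N]$ into two sets $\{a_1<\dots<a_N\}$ and $\{b_1<\dots<b_N\}$. The points $a_k$ and $b_k$ have \emph{weight} $n_k$. For $0\le t\le 2N$, let
\[p_t=\sum_{a_k\le t}n_k,\qquad p'_t=\sum_{b_k\le t}n_k,\qquad W_t(V)=V_{p_t}\oplus V_{p'_t}\subset\CC^{2n}.\]
Consider a convex polygon with vertices $0,1,\dots,2N,\infty$ in cyclic order, where $\infty$ stands for $2N+1$. A \emph{chord} $[s,t]=[t,s]$ is a side or a diagonal. Its smaller endpoint is its \emph{left end}.

\begin{definition}\label{d:locus}
A \emph{diagram} is a multiset $D$ of pairwise noncrossing chords other than $[0,\infty]$ such that the number of chords at each $t\in[2N]$ is the weight of $t$, and equally many chords end at $0$ and at $\infty$. Let $k_D(t)$ be the number of chords of $D$ with left end in $[t]$. The \emph{Hessenberg degeneracy locus} of $D$ is
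\[X_D=\{V\in\Fl_I(n)\,:\,\dim(xV_{p_t}\cap V_{p'_t})\ge k_D(t)\text{ for all }t\}.\]
We call $D$ \emph{admissible} if $k_D(t)\le\min(p_t,p'_t)$ for all $t$. Otherwise $X_D$ is empty.
\end{definition}

The \emph{word} of $D$ is obtained by writing, for $t=1,\dots,2N$, first a letter $L$ for each chord leaving $t$ to the left and then a letter $R$ for each chord leaving $t$ to the right. It has $n$ letters of each kind. We recover $D$ by matching each $R$ with a later $L$ like parentheses, joining the unmatched $L$'s to $0$ and the unmatched $R$'s to $\infty$. Hence the varieties
\[\Omega_D=\{U\in\Gr(n,2n)\,:\,\dim(U\cap W_t(E))\ge k_D(t)\text{ for all }t\}\]
are exactly the Schubert varieties for the flag $W_\bullet(E)$. The dimension of $\Omega_D$ is the number of pairs consisting of an $L$ and a later $R$.

The graph $\Gamma_x\subset\CC^{2n}$ of $x$ satisfies $\Gamma_x\cap W_t(V)\cong xV_{p_t}\cap V_{p'_t}$. Any system of lower bounds on the numbers $\dim(U\cap W_t(E))$ defines a Schubert variety or the empty set. Therefore \emph{every} nonempty locus given by conditions
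\[\mathrm{rank}(x:V_{r_j}\to\CC^n/V_{r'_j})\le m_j,\qquad r_1\le r_2\le\cdots,\quad r'_1\le r'_2\le\cdots,\]
is of the form $X_D$ for some staircase.

\begin{example}\label{e:hess}
Let $h:I\cup\{n\}\to I\cup\{n\}$ be a generalized Hessenberg function, that is, $h$ is nondecreasing and $h(i)\ge i$. Define $\sigma_h$ by requiring $b_l<a_k$ exactly when $i_l\le h(i_k)$. Let $D_h$ be the diagram with only $L$'s at the points $b_k$ and only $R$'s at the points $a_k$. Then $k_{D_h}(t)=p_t$ and $X_{D_h}=X_h$.
\end{example}

Replacing each point of weight $m$ by $m$ consecutive points of the same type gives a staircase $\tilde\sigma$ for full flags. Let $\tilde D$ be its diagram with the same word as $D$. Then $\Omega_{\tilde D}=\Omega_D$, and $X_{\tilde D}$ is the inverse image of $X_D$ in $G/B$.

For $y\in S_n$, let $\kappa(y)$ be the word with $L$ at the smaller and $R$ at the larger of the two points $a_i,b_{y(i)}$ of $\tilde\sigma$, for each $i\in[n]$.

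\begin{proposition}\label{p:basic}
If $D$ is admissible, then $G_D:=\{g\in G:\Gamma_g\in\Omega_D\}$ equals $\overline{Bw_DB}$, where $w_D$ is the Bruhat maximum of the permutations $y$ such that $\kappa(y)$ is the word of $D$. For full flags, the permutations $w_D$ arising from the various staircases are exactly those avoiding $3412$.
\end{proposition}
\begin{proof}
For $g\in ByB$ we have $\dim(gE_p\cap E_{p'})=|\{i\le p:y(i)\le p'\}|$. So $\Gamma_g$ lies in the Schubert cell with word $\kappa(y)$. The map $g\mapsto\Gamma_g$ is an open embedding, and $G_D$ contains the identity. Hence $G_D$ is a dense open subset of $\Omega_D$. It is thus irreducible, closed in $G$ and $B\times B$-stable, which gives the first assertion. The second is Fulton's description of vexillary permutations by their essential sets \cite[\S9]{Ful}, applied to $w_0w$, where $w_0$ is the longest element: $w$ avoids $3412$ if and only if $\overline{BwB}$ is defined by a chain of rank conditions.
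\end{proof}

\subsection{Intersection cohomology and the $S_n$-action}\label{s:action}
The map $g\mapsto g^{-1}xg$ is transversal to all Bruhat cells. Indeed, a covector conormal to both a Bruhat cell and the conjugacy class of $x$ is both nilpotent and semisimple. Hence $X_D$ has pure dimension $\dim\Omega_D-\dim P$, and up to shift its intersection complex is the pullback of that of $G_D$.

Let $\cH$ be the Hecke algebra of $S_n$ over $\Z[A^{\pm1/2}]$. It has a standard basis $H_w$ with $H_s^2=1+(v-v^{-1})H_s$, and a bar involution with $\overline{A^{1/2}}=A^{-1/2}$ and $\overline{H_w}=H_{w^{-1}}^{-1}$. The Kazhdan-Lusztig element \cite{KaL}
\[C'_w=\sum_y v^{\ell(y)-\ell(w)}P_{y,w}(q)H_y\]
is the only bar invariant element of $H_w+\sum_yv^{-1}\Z[v^{-1}]H_y$. For $z\in\cH$, put $\ch(z)=\sum_\lambda\chi^\lambda(z)s_\lambda$, where the $\chi^\lambda$ are the irreducible characters.

By Proposition \ref{p:basic}, $X_{\tilde D}$ is the Lusztig variety $\{gB:g^{-1}xg\in\overline{Bw_DB}\}$. We use the following result of Lusztig, in the form given in \cite{AN1}.

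\begin{theorem}\cite{Lus,AN1}\label{t:lusztig}
The intersection cohomology of the Lusztig variety of $w\in S_n$ vanishes in odd degrees. Its monodromy, as $x$ varies, factors through $S_n$, and $\sum_k\ch(IH^{2k})q^k=v^{\ell(w)}\ch(C'_w)$.
\end{theorem}

Here $\ch$ of a representation is its Frobenius characteristic. The map $X_{\tilde D}\to X_D$ is an iterated projective bundle, also in the family over all $x$. So monodromy gives an $S_n$-action on $IH^*(X_D)$ too. For a variety $X$ with such an action we write
\[\cF(X)=\sum_k\ch(IH^{2k}(X))q^k,\qquad \hF(X)=v^{-\dim X}\cF(X),\]
and we set $\hF(\emptyset)=0$. With $[m]_v=(v^m-v^{-m})/(v-v^{-1})$, the projective bundle formula gives
\beq\label{e:bundle}
\ch(C'_{w_D})=\hF(X_{\tilde D})=\hF(X_D)\prod_{k=1}^N[n_k]_v!.
\eeq
For ordinary Hessenberg varieties, the monodromy action is Tymoczko's dot action \cite{BC}. By \eqref{e:bundle} and \cite[Corollary 2.12]{KL}, $\cF(X_h)$ is the polynomial $\cF(h)$ of Kiem and Lee for every generalized Hessenberg function $h$.

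\section{The Shareshian-Wachs theorem for degeneracy loci}\label{s:main}

In this section, we define the skein valued chromatic quasi-symmetric function and prove the main theorem.

\subsection{The skein algebra of a polygon}
For noncrossing chords $e,f$, define $\langle e,f\rangle=-\langle f,e\rangle$ as follows. We put $\langle[r,s],[r,t]\rangle=1$ if $r,s,t$ are distinct and in cyclic order, and $\langle e,f\rangle=0$ if $e$ and $f$ are equal or disjoint. Muller's skein algebra $\cS$ of the polygon \cite{Mul} is generated over $\Z[A^{\pm1/2}]$ by the chords, which satisfy
\begin{align}
ef&=A^{\langle e,f\rangle}fe&&\text{if $e,f$ do not cross},\label{e:S1}\\
[r,t][s,u]&=A[r,u][s,t]+A^{-1}[r,s][t,u]&&\text{if $r,s,t,u$ are in cyclic order}.\label{e:S2}
\end{align}
By \cite{Mul}, the elements
\[[C]=A^{-\frac12\sum_{i<j}\langle e_i,e_j\rangle}e_1\cdots e_m\]
for the noncrossing multisets $C=\{e_1,\dots,e_m\}$ form a basis. The two relations reduce any product of chords to this basis, so they present $\cS$. The \emph{bar involution} is the anti-automorphism that fixes the chords and inverts $A^{1/2}$. It fixes every $[C]$.

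The algebra is graded by the numbers of chord ends at the vertices. Call an element \emph{balanced} if its degrees at $0$ and $\infty$ agree. Write $L_t=[0,t]$, $R_t=[t,\infty]$ and $\zeta=[0,\infty]$. Since $\zeta L_t=A^{-1}L_t\zeta$ and $\zeta R_t=AR_t\zeta$, the chord $\zeta$ is central in the balanced subalgebra. Let $\cS^\circ$ be the quotient of this subalgebra by $\zeta-1$. Its basis consists of the balanced $[C]$ with $\zeta\notin C$.

\subsection{The main theorem}
\begin{definition}
Let $J_k$ be the real interval with endpoints $\{s_k<t_k\}=\{a_k,b_k\}$. The \emph{weighted graph of $\sigma$} has vertices $k\in[N]$ of weight $n_k$, and an edge $k<l$ whenever $J_k$ meets $J_l$. The \emph{chain} of an independent set $K=\{k_1<\dots<k_m\}$ is
\[C_K=[0,s_{k_1}][t_{k_1},s_{k_2}]\cdots[t_{k_{m-1}},s_{k_m}][t_{k_m},\infty]\in\cS^\circ,\qquad C_\emptyset=1.\]
A \emph{proper coloring} $\gamma$ assigns to each $k$ a set $\gamma(k)$ of $n_k$ positive integers so that every class $K_c=\{k:c\in\gamma(k)\}$ is independent. Consider the pairs $(c,c')\in\gamma(k)\times\gamma(l)$, over all edges $k<l$. Let $\asc(\gamma)$ count those with $c<c'$ and $\des(\gamma)$ those with $c>c'$. With $x_\gamma=\prod_cx_c^{|K_c|}$, the \emph{skein valued chromatic quasi-symmetric function} is
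\[\csf(\sigma)=\sum_{\gamma\text{ proper}}A^{\asc(\gamma)-\des(\gamma)}\,x_\gamma\,C_{K_1}C_{K_2}C_{K_3}\cdots.\]
\end{definition}

Let $\omega$ be the involution of symmetric functions with $\omega\mathsf h_m=\mathsf e_m$.

\begin{theorem}\label{t:main}
For every $I\subset[n-1]$ and every staircase $\sigma$,
\[\csf(\sigma)=\sum_{D\text{ admissible}}q^{-\dim X_D/2}\,\omega\cF(X_D)\,[D].\]
\end{theorem}

\begin{example}\label{e:two}
Let $N=2$, $J_1=[1,2]$ and $J_2=[3,4]$, so that the graph has no edge. Put $\delta=C_{\{1,2\}}$ and $\rho=[\{L_1,L_2,R_3,R_4\}]$. The relations give
\[C_{\{1\}}C_{\{2\}}=\delta+v\rho,\quad C_{\{2\}}C_{\{1\}}=\delta+v^{-1}\rho,\quad C_{\{1\}}\rho=q\rho C_{\{1\}},\quad C_{\{2\}}\rho=q^{-1}\rho C_{\{2\}},\]
and $\delta$ commutes with all these elements.

Take $n_1=n_2=2$. The diagrams $\delta^2$, $\delta\rho$ and $\rho^2$ correspond to the six coordinate planes, the singular threefold $X=\{V:V\cap xV\ne0\}$ and the whole of $\Gr(2,4)$. Collecting the coefficient of $\delta\rho$ gives
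\[\omega\cF(X)=(q+q^2)\mathsf m_{211}+(1+5q+5q^2+q^3)\mathsf m_{1111},\]
that is, $\cF(X)=(1+q+q^2+q^3)\mathsf h_4+(q+q^2)\mathsf h_{31}$. This agrees with the character of the blowup of $\mathbb P^3$ at the four coordinate points, which is a small resolution of $X$.
\end{example}

\begin{example}\label{e:KL}
The graph of $\sigma_h$ is the weighted graph attached to $h$ in \cite{KL}. Let the \emph{height} of a multiset of chords be the sum of its left ends. In \eqref{e:S2}, one term has the same left ends as the crossing pair and the other has larger height. The chains of a coloring have the same left ends in $[2N]$ as $D_h$. So the coefficient of $[D_h]$ in $C_{K_1}C_{K_2}\cdots$ is a power of $A^{1/2}$, and it can be computed modulo terms of larger height.

Modulo such terms, $C_K=\prod_{k\in K}C_{\{k\}}$, the chains of nonadjacent vertices commute, and $C_{\{k\}}C_{\{l\}}=A^2C_{\{l\}}C_{\{k\}}$ for each edge $k<l$. Comparing the product with its bar shows that the power is $A^{\asc-\des}$. As $\asc+\des=\dim X_h$, the coefficient of $[D_h]$ in Theorem \ref{t:main} reads
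\[\omega\cF(X_h)=\sum_{\gamma\text{ proper}}q^{\asc(\gamma)}x_\gamma.\]
This is \cite[Theorem 4.6]{KL}.
\end{example}

\subsection{Kazhdan-Lusztig elements from chords}\label{s:chords}
In this subsection all weights are $1$, so $N=n$. Let $\kappa$ be a word on a subset $S\subset[2n]$ with equally many $L$'s and $R$'s, and let $D_\kappa$ be its diagram. Let $Z_t$ be $L_t$ or $R_t$ according to the letter $\kappa_t$. Define
\[M_\kappa=A^{-c(\kappa)}\prod_{t\in S\text{ decreasing}}Z_t,\qquad c(\kappa)=\sum_{t<t'}c(\kappa_t,\kappa_{t'}),\]
where $c(L,L)=c(R,R)=-\frac12$, $c(R,L)=1$ and $c(L,R)=0$.

\begin{lemma}\label{l:standard}
In $\cS^\circ$ we have $M_\kappa\in[D_\kappa]+\sum_Dv^{-1}\Z[v^{-1}][D]$.
\end{lemma}
\begin{proof}
If $\kappa=L\cdots LR\cdots R$, no two factors cross and $M_\kappa=[D_\kappa]$. Otherwise choose consecutive points $t<t'$ of $S$ with letters $R,L$. Let $\kappa'$ be obtained by exchanging these letters and $\kappa''$ by deleting them. Let $m$ be the number of $R$'s minus the number of $L$'s before $t$. Since the word is balanced,
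\[c(\kappa)=c(\kappa')+1=c(\kappa'')+1+m.\]
By \eqref{e:S2}, $L_{t'}R_t=A\zeta[t,t']+A^{-1}R_{t'}L_t$. Moving $\zeta$ to the right end of the product gives a factor $A^m$, and $[t,t']$ is disjoint from all chords joining the remaining points. Hence
\beq\label{e:rec}
M_\kappa=[t,t']M_{\kappa''}+v^{-1}M_{\kappa'}.
\eeq
Since $D_\kappa=D_{\kappa''}\cup\{[t,t']\}$, the lemma follows by induction on $|S|$ and on the number of pairs consisting of an $R$ and a later $L$.
\end{proof}

Put $\epsilon_{a_i}=1$ and $\epsilon_{b_i}=-1$. Let $\theta$ be the skew form on $\Z^{2n}$ whose value on the basis vectors $s,t$ is $\epsilon_s\epsilon_t\,\sgn(t-s)$. We twist the product of $\cS^\circ$ by
\[f*f'=A^{\theta(\deg f,\deg f')/2}ff'.\]
This product is associative, and the bar involution reverses it. For $k<l$, the value of $\theta$ on the degrees of $C_{\{k\}}$ and $C_{\{l\}}$ is $2-\sgn(b_l-a_k)-\sgn(a_l-b_k)$. This is $2$ for an edge and $0$ otherwise. Therefore
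\beq\label{e:star}
\csf(\sigma)=\sum_{\gamma\text{ proper}}x_\gamma\,C_{K_1}*C_{K_2}*\cdots.
\eeq

Let $J_{ij}$ be the interval with endpoints $\{s<t\}=\{a_i,b_j\}$ and put $g_{ij}=L_sR_t$. For a bijection $y:K\to K'$ between subsets of $[n]$, let $g^y$ be the $*$-product of the elements $g_{i,y(i)}$ in decreasing order of $i$. Define the word $\kappa(y)$ on the points $a_i,b_{y(i)}$ as before. Let $\nu(y)$ be the number of pairs $i<i'$ such that $y(i)<y(i')$ and $J_{i,y(i)}$ meets $J_{i',y(i')}$.

\begin{lemma}\label{l:order}
We have $g^y=v^{-\nu(y)}M_{\kappa(y)}$. For $y\in S_n$, we have $\nu(y)=0$ if and only if $y=w_D$ for $D=D_{\kappa(y)}$.
\end{lemma}
\begin{proof}
Two chords in the product $g^y$ cross only if they are $L_{s'}$ and $R_t$ with $t<s'$. The interval beginning at $s'$ then lies to the right of the one ending at $t$, so $L_{s'}$ already precedes $R_t$. Hence we can sort the factors using \eqref{e:S1} alone, and $g^y=A^eM_{\kappa(y)}$ for some $e$.

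The exponent $e$ is a sum over the pairs $i<i'$. Write $\{s<t\}=\{a,b\}$ and $\{s'<t'\}=\{a',b'\}$ for the endpoints of their intervals, so that $a<a'$. The twist contributes
\[\tfrac12\big(\sgn(b'-a)+\sgn(a'-b)-1-\sgn(b'-b)\big).\]
The sorting and $c(\kappa(y))$ together contribute $-\frac12\sgn(s'-s)-\frac12\sgn(t'-t)$, plus $1$ if $t<s'$. There are three cases.
\begin{enumerate}
\item If $b<b'$ and the intervals are disjoint, the total is $0-1+1=0$.
\item If $b<b'$ and the intervals meet, exactly one of $b'<a$ and $a'<b$ holds. The total is $-1-1=-2$.
\item If $b>b'$, the intervals meet, $\sgn(s'-s)=\sgn(b'-a)$ and $\sgn(t'-t)=\sgn(a'-b)$. The total is $0$.
\end{enumerate}
Thus $e=-2\nu(y)$.

Exchanging the values of $y$ at a pair counted by $\nu(y)$ raises $y$ in the Bruhat order. It preserves $\kappa(y)$, since the four points carry $LLRR$ before and after. So $\nu(w_D)=0$ by Proposition \ref{p:basic}. Conversely, suppose $\nu(y)=0$. Then the intervals whose left end is some $a_i$ are pairwise nested or disjoint, and so are those whose left end is some $b_j$. The word determines the left and right ends in each family, and hence both families. So there is only one such $y$ with a given word.
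\end{proof}

\begin{proposition}\label{p:key}
For $\pi,\rho\in S_n$, let $g_{\pi,\rho}=g_{\pi(n)\rho(n)}*\cdots*g_{\pi(1)\rho(1)}$. Then for every $\pi$,
\[\sum_{\rho\in S_n}H_\rho\otimes g_{\pi,\rho}=\sum_{D\text{ admissible}}C'_{w_D}H_\pi\otimes[D]\quad\text{in }\cH\otimes\cS^\circ.\]
\end{proposition}
\begin{proof}
Let $i<i'$ and $j<j'$, and let $M$ be the bar invariant element $M_{LLRR}$ on the points $a_i,a_{i'},b_j,b_{j'}$. By Lemma \ref{l:order} and \eqref{e:rec}, we have $g_{i'j}*g_{ij'}=M$, and $g_{i'j'}*g_{ij}-v^{-1}M$ is either $0$ or $[D_{LRLR}]$. Applying the bar involution, we get the quantum matrix relations
\beq\label{e:qmatrix}
g_{ij'}*g_{i'j}=g_{i'j}*g_{ij'},\qquad g_{ij}*g_{i'j'}=g_{i'j'}*g_{ij}+(v-v^{-1})\,g_{i'j}*g_{ij'}.
\eeq
Denote the left side of the proposition by $\mathbf C_\pi$. If $s$ is a simple reflection with $\pi s>\pi$ and $\rho s>\rho$, then \eqref{e:qmatrix} gives
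\[g_{\pi s,\rho}=g_{\pi,\rho s},\qquad g_{\pi s,\rho s}=g_{\pi,\rho}+(v-v^{-1})g_{\pi,\rho s}.\]
These equalities say that $\mathbf C_{\pi s}=\mathbf C_\pi H_s$. Hence $\mathbf C_\pi=\mathbf CH_\pi$, where $\mathbf C=\sum_yH_y\otimes g^y$.

We have $\overline{g^y}=g_{w_0,yw_0}$ and $\overline{H_y}H_{w_0}=H_{yw_0}$. Thus $\overline{\mathbf C}H_{w_0}=\mathbf C_{w_0}=\mathbf CH_{w_0}$, and $\mathbf C$ is bar invariant. Write $\mathbf C=\sum_Dz_D\otimes[D]$, so that each $z_D$ is bar invariant. By Lemmas \ref{l:standard} and \ref{l:order}, modulo $\sum_yv^{-1}\Z[v^{-1}]H_y$ the element $z_D$ equals $H_{w_D}$ if $D$ is admissible and $0$ otherwise. Hence $z_D=C'_{w_D}$ in the first case and $z_D=0$ in the second.
\end{proof}

For $K=\{i_1<\dots<i_m\}$ and $K'=\{j_1<\dots<j_m\}$ in $[n]$, put
\[C_{K,K'}=[0,s_1][t_1,s_2]\cdots[t_m,\infty]\]
if the intervals $J_{i_rj_r}=[s_r,t_r]$ are pairwise disjoint, and $C_{K,K'}=0$ otherwise. So $C_{K,K}$ is $C_K$ if $K$ is independent and $0$ if not.

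For a composition $\alpha=(\alpha_1,\dots,\alpha_l)$ of $n$, let $\mathsf M_\alpha$ be the $\cH$-module induced from the sign character $H_s\mapsto-v^{-1}$ of the Young subalgebra of type $\alpha$. It has a basis $H_\pi\otimes1$, where $\pi$ is increasing on each block of $\alpha$. We index this basis by the images $(K_1,\dots,K_l)$ of the blocks under $\pi$.

\begin{proposition}\label{p:entries}
Let $D$ be admissible. The matrix entry of $C'_{w_D}$ on $\mathsf M_\alpha$ from $(K_1,\dots,K_l)$ to $(K'_1,\dots,K'_l)$ is the coefficient of $[D]$ in
\[C_{K_l,K'_l}*\cdots*C_{K_1,K'_1}.\]
Only admissible diagrams occur in this product.
\end{proposition}
\begin{proof}
Apply Proposition \ref{p:key} with $\pi=\mathrm{id}$ to the staircase formed by the points $a_i$, $i\in K$, and $b_j$, $j\in K'$. Then apply the sign character, which kills $C'_w$ for $w\neq\mathrm{id}$. By Lemma \ref{l:order}, the identity is some $w_D$ exactly when its intervals are pairwise disjoint, and then $[D]=C_{K,K'}$. Hence
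\beq\label{e:minor}
\sum_{y:K\to K'}(-v^{-1})^{\ell(y)}g^y=C_{K,K'}.
\eeq
Now let $\pi$ and $\rho$ correspond to $(K_c)$ and $(K'_c)$. For $u$ in the Young subgroup $S_\alpha$, we have $H_{\rho u}\otimes1=(-v^{-1})^{\ell(u)}H_\rho\otimes1$. By Proposition \ref{p:key}, the sum over admissible $D$ of the matrix entry times $[D]$ is
\[\sum_{u\in S_\alpha}(-v^{-1})^{\ell(u)}g_{\pi,\rho u}.\]
This sum factors over the blocks of $\alpha$, and \eqref{e:minor} evaluates each factor.
\end{proof}

At $q=1$, \eqref{e:minor} is the formula of Gantmacher and Krein for the minors of a single-pair matrix \cite{GK}.

\subsection{Proof of Theorem \ref{t:main}}\label{s:proof}
\underline{Step 1}. Suppose that all weights are $1$. By Young's rule, the trace of $z\in\cH$ on $\mathsf M_\alpha$ is the coefficient of $x_1^{\alpha_l}\cdots x_l^{\alpha_1}$ in the symmetric function $\omega\,\ch(z)$. We sum the diagonal entries in Proposition \ref{p:entries} and compare with \eqref{e:star}. This gives
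\[\csf(\sigma)=\sum_{D\text{ admissible}}\omega\,\ch(C'_{w_D})\,[D],\]
which is the assertion by Theorem \ref{t:lusztig}.

\underline{Step 2}. For general weights, let $t\mapsto\bar t$ collapse the polygon of $\tilde\sigma$ onto that of $\sigma$, and call its fibers \emph{blocks}. Let $\eta(s,t)=\sgn(s-t)$ if $s,t$ lie in one block and $\eta(s,t)=0$ otherwise. Twist the product of the skein algebra of $\tilde\sigma$ by $f\star f'=A^{\eta(\deg f,\deg f')/2}ff'$. We claim that
\[\col([s,t])=[\bar s,\bar t]\quad(\text{read as $0$ if }\bar s=\bar t)\]
defines a homomorphism from the $\star$-product to the skein algebra of $\sigma$. It sends $[C]$ to $0$ if $C$ has a chord inside a block, and to $[\bar C]$ otherwise.

If $e,f$ are noncrossing chords and neither lies inside a block, then $\langle\bar e,\bar f\rangle=\langle e,f\rangle+\eta(e,f)$. This verifies \eqref{e:S1} and gives the image of $[C]$. Consider \eqref{e:S2}. It is preserved if the four points lie in distinct blocks, and all terms vanish if three lie in one block. By rotation and the bar involution, it remains to treat $\bar r=\bar s\notin\{\bar t,\bar u\}$. Let $C=\{[r,u],[s,t]\}$. The expansion of $[r,t]\star[s,u]$ is sent to $A^{1/2}[\bar C]$ if $\bar t\ne\bar u$, and to $[\bar C]$ if $\bar t=\bar u$. In both cases this equals $[\bar r,\bar t][\bar s,\bar u]$, proving the claim.

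\underline{Step 3}. The graph of $\tilde\sigma$ is obtained from that of $\sigma$ by replacing each vertex $k$ with a clique of size $n_k$. A proper coloring of it is a proper coloring $\gamma$ for $\sigma$ together with an ordering of each $\gamma(k)$. Let $m_k$ be the number of ascents minus the number of descents inside the $k$-th clique. The factor $A^{\asc-\des}$ exceeds that of $\gamma$ by $A^{\sum m_k}$. Two vertices $i<i'$ of one clique have $\eta$-pairing $-2$, so the ordinary product of the chains is $A^{\sum m_k}$ times their $\star$-product. The sum of $v^{m_k}$ over all orderings of $\gamma(k)$ is $[n_k]_v!$. Hence
\[\col(\csf(\tilde\sigma))=\csf(\sigma)\prod_k[n_k]_v!.\]
The diagrams of $\tilde\sigma$ with no chord inside a block are exactly the $\tilde D$, and $\tilde D$ is admissible if and only if $D$ is. The theorem follows from Step 1 and \eqref{e:bundle}. \hfill$\square$

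\section{Smooth models from triangulations}\label{s:models}

In this section, we show that the Laurent coefficients of $\csf(\sigma)$ are characters of smooth projective varieties.

Let $T$ be a triangulation of the polygon, regarded as a set of chords containing the sides. By \cite{Mul}, $\cS$ embeds in the quantum torus with basis $X^\mu$, $\mu\in\Z^T$, and product $X^\mu X^{\mu'}=A^{\langle\mu,\mu'\rangle/2}X^{\mu+\mu'}$. The $X^\mu$ are bar invariant, and $[C]=X^C$ if $C$ is supported on $T$. In $\cS^\circ$ we read exponents modulo $\Z[0,\infty]$.

For $d:T\to\Z$ and a triangle $\tau=(r<s<t)$ of $T$, put
\[\alpha_\tau=d[r,t]-d[r,s],\qquad\beta_\tau=d[s,t]-d[r,t].\]
Call $d$ \emph{monotone} if all these numbers are nonnegative. Define $\mu(d)\in\Z^T$ by
\[\mu(d)=\sum_\tau\big(\beta_\tau[r,s]+\alpha_\tau[s,t]-(\alpha_\tau+\beta_\tau)[r,t]\big)+\big(d[2N,\infty]-d[0,1]\big)[0,\infty].\]

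\begin{definition}
A \emph{dimension function} is a monotone $d$ with $d[t,t+1]=p_t+p'_t$ for $0\le t\le2N$ and $d[0,\infty]=n$. Let $Z_d$ be the variety of pairs consisting of $V\in\Fl_I(n)$ and subspaces $U_e\subset\CC^{2n}$ of dimension $d(e)$, $e\in T$, such that
\[U_{[t,t+1]}=W_t(V),\qquad U_{[0,\infty]}=\Gamma_x,\qquad U_{[r,s]}\subset U_{[r,t]}\subset U_{[s,t]}\]
for all sides $[t,t+1]$ and all triangles $r<s<t$ of $T$.
\end{definition}

\begin{theorem}\label{t:smooth}
(1) Each $Z_d$ is empty or smooth and projective of dimension $\sum_\tau\alpha_\tau\beta_\tau-\dim P$. The monodromy on its cohomology factors through $S_n$, and
\[\csf(\sigma)=\sum_d\omega\hF(Z_d)\,X^{\mu(d)},\]
where $d$ runs over the dimension functions. The exponents $\mu(d)$ are distinct.

(2) If an admissible diagram $D$ is supported on $T$, then $D=\mu(d)$ for some $d$, and $(V,U)\mapsto V$ is a small resolution $Z_d\to X_D$.
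\end{theorem}

We first record the Laurent expansions that we need. A \emph{$T$-path} for a chord $[s,t]$, $s<t$, is a walk of odd length from $s$ to $t$ along distinct edges of $T$, subject to two conditions. Its even-numbered edges cross $[s,t]$, and those of its edges that cross $[s,t]$ occur in the order of their crossing points. The \emph{exponent} $\mu(\wp)$ of a $T$-path $\wp$ is the sum of its odd-numbered edges minus the sum of its even-numbered edges.

\begin{lemma}\label{l:laurent}
\begin{enumerate}
\item Every chord equals $\sum_\wp X^{\mu(\wp)}$, summed over its $T$-paths.
\item If $D$ is supported on $T$ and $D'\ne D$, then $X^D$ does not occur in $[D']$.
\item The skew form $\langle\mu(d),\mu(d')\rangle-4\chi(d,d')$, where $\chi(d,d')=\sum_\tau(\alpha_\tau\beta'_\tau-\beta_\tau\alpha'_\tau)$, depends only on the values of $d,d'$ on the sides. On functions with given values on the sides, $\mu$ is injective, even modulo $\Z[0,\infty]$.
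\item For $t\in[2N]$ and $\varepsilon\in\{0,1\}$, consider the monotone $d$ with $d[0,\infty]=\varepsilon$, with $d[s,s+1]=0$ for $s<t$ and with $d[s,s+1]=1$ for $s\ge t$. The sum of $X^{\mu(d)}$ over these is $L_t$ if $\varepsilon=0$ and $R_t$ if $\varepsilon=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Multiply the chord by the first edge of $T$ that it crosses and use \eqref{e:S2}. By induction on the number of crossings, the chord is a sum of terms $A^{m/2}X^\mu$. At $A^{1/2}=1$ the asserted formula holds, with pairwise distinct exponents, by \cite{Sch}. Bar invariance then forces $m=0$ in every term.

(2) This is clear if $D'$ is supported on $T$. Otherwise, at $A^{1/2}=1$, every monomial of $[D']$ has a negative exponent at some diagonal of $T$. This is the proper Laurent monomial property of cluster monomials \cite{CKLP}. By (1), no monomial is lost in this specialization.

(3) Let $1_e$ be the indicator function of a diagonal $e$, and let $r<s<t<u$ be the quadrilateral of $T$ around $e$. Then
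\[\mu(1_e)=\pm\big([s,t]+[r,u]-[r,s]-[t,u]\big),\]
with sign $+$ if $e=[r,t]$ and $-$ if $e=[s,u]$. It follows that $\langle\mu(1_e),f\rangle$ is $-4$ for $f=e$ and $0$ for the other $f\in T$. Adding the contributions of the two triangles at $e$ gives $\chi(1_e,d')=-\mu(d')_e$. So $1_e$ is in the kernel of the form. The same pairings show that the $\mu(1_e)$ are linearly independent. As they have degree $0$ at every vertex, they stay independent modulo $[0,\infty]$.

(4) Let $0<u<\infty$ be the triangle at $[0,\infty]$. If $t=u$, there is a single $d$ for each $\varepsilon$, and the claim is immediate. Suppose $t<u$. Then $d=1$ on all edges between vertices $\ge u$, and we use induction for the polygon $0,\dots,u$. If $\varepsilon=0$, then $d[0,u]=0$ and $\mu(d)$ is the same in both polygons. If $\varepsilon=1$, passing to the larger polygon adds $[0,\infty]-[0,u]$ to $\mu(d)$ when $d[0,u]=1$, and adds $[u,\infty]-[0,u]$ when $d[0,u]=0$. These are the two terms of
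\[[t,\infty]=[0,u]^{-1}\big(A[0,\infty][t,u]+A^{-1}[0,t][u,\infty]\big).\]
The exponents are distinct by (3), so bar invariance makes all coefficients $1$. The case $t>u$ is symmetric.
\end{proof}

\noindent\emph{Proof of Theorem \ref{t:smooth}.}
\underline{Step 1}. Let $Y_d$ be the variety of families $(U_e)$ satisfying the conditions of $Z_d$ for $V=E$, but with $U_{[0,\infty]}$ free. Choosing the subspaces from the short chords to the long ones shows that $Y_d$ is a tower of Grassmannian bundles of dimension $\sum\alpha_\tau\beta_\tau$. The map
\[\varphi_d:Y_d\to\Gr(n,2n),\qquad U\mapsto U_{[0,\infty]},\]
is equivariant for the stabilizer of $W_\bullet(E)$, which contains $P\times P$. The variety $Z_d$ is the quotient by $P$ of the pullback of $\varphi_d$ along $g\mapsto\Gamma_{g^{-1}xg}$. By the transversality in \S\ref{s:action}, it is smooth of the stated dimension.

By the decomposition theorem, $R\varphi_{d*}\QQ[\dim Y_d]$ is a sum of shifted intersection complexes of the $\Omega_D$. Let $m_{d,D}\in\Z_{\ge0}[v^{\pm1}]$ be their graded multiplicities, which are bar invariant. Pulling back to the family over all regular semisimple $x$, we see that the monodromy factors through $S_n$ and that
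\[\hF(Z_d)=\sum_{D\text{ admissible}}m_{d,D}\,\hF(X_D).\]
Put $Q_D=\sum_dm_{d,D}X^{\mu(d)}$. By Theorem \ref{t:main}, part (1) follows once we show that
\beq\label{e:goal}
[D]=Q_D\quad\text{for every admissible }D.
\eeq

\underline{Step 2}. Let $\kappa$ be the word of an admissible $D$. Since $M_\kappa=g^{w_D}$, Proposition \ref{p:key} gives
\beq\label{e:first}
\col(M_\kappa)=\sum_{D'}p_{D,D'}[D'],\qquad p_{D,D'}=v^{\ell(w_D)-\ell(w_{D'})}P_{w_D,w_{D'}}(q),
\eeq
where $D'$ runs over the admissible diagrams. We compute the left side in a second way.

Let $f_1,\dots,f_{2n}$ be the standard basis of $\CC^{2n}$, ordered according to $\tilde\sigma$. Choose a generic one-parameter subgroup of the diagonal torus whose attracting sets in $\Gr(n,2n)$ are the Schubert cells. Then the inverse image under $\varphi_d$ of the cell of $\kappa$ is paved by the attracting cells of the fixed points it contains. Such a fixed point is a decomposition $d=d^1+\dots+d^{2n}$, where $d^j(e)=1$ if $f_j\in U_e$ and $d^j(e)=0$ otherwise. Here $d^j$ can be any of the functions in Lemma \ref{l:laurent}(4) for the point $\bar\jmath$ and the letter $\kappa_j$.

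The tangent space at the fixed point has the weights of
\[\bigoplus_\tau\mathrm{Hom}\big(U_{[r,t]}/U_{[r,s]},\,U_{[s,t]}/U_{[r,t]}\big),\]
and a direction $f_{j'}\mapsto f_j$ is attracting when $j<j'$. So if the attracting cell has dimension $b$, then
\[2b-\dim Y_d=\sum_{j<j'}\chi(d^{j'},d^j).\]
On the other hand, $\col(M_\kappa)$ is a power of $A^{1/2}$ times the product of the chords $L_{\bar\jmath}$ or $R_{\bar\jmath}$ in decreasing order of $j$. By Lemma \ref{l:laurent}(3) and (4), its coefficient at $X^{\mu(d)}$ is $\sum v^{2b-\dim Y_d}$, summed over these fixed points, up to a power of $A^{1/2}$ independent of $d$.

The map $\varphi_d$ is trivial over the cell of $\kappa$. So $\sum q^b$ is $q^{\dim\Omega_D}$ times the Poincar\'e polynomial of the fiber. The stalks of the intersection complexes of the $G_{D'}$ are given by Kazhdan-Lusztig polynomials \cite{KaL}. Therefore
\beq\label{e:second}
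\col(M_\kappa)=A^{c}\sum_{D'}p_{D,D'}Q_{D'}\quad\text{for some }c\in\tfrac12\Z.
\eeq

\underline{Step 3}. We prove \eqref{e:goal} by descending induction on $\ell(w_D)$. By \eqref{e:first}, \eqref{e:second} and the induction hypothesis,
\[[D]+Q=A^c(Q_D+Q),\qquad Q=\sum_{D'\ne D}p_{D,D'}[D'].\]
Apply the linear map $X^\mu\mapsto1$ and differentiate at $A=1$. The bar invariant terms $[D]$ and $Q_D$ have derivative zero. So $c$ times the value of $Q_D+Q$ at $A=1$ vanishes. That value is the number of terms in the expansion of $\col(M_\kappa)$, which is positive. Hence $c=0$, and \eqref{e:goal} follows.

Finally let $D$ be supported on $T$. By \eqref{e:goal}, $D=\mu(d)$ for some $d$, and $m_{d,D}=1$. By Lemma \ref{l:laurent}(2), $m_{d,D'}=0$ for the other admissible $D'$. So the direct image of $\QQ_{Z_d}[\dim Z_d]$ is the intersection complex of $X_D$, which proves (2). \hfill$\square$

\section{Subtraction-free formulas for the characters}\label{s:formulas}

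In this section, we turn Theorem \ref{t:main} into a count of decorated colorings and extend it to products in the Hecke algebra.

\subsection{Decorated colorings}
Fix an admissible diagram $D$ and a triangulation $T$ containing its chords. For a proper coloring $\gamma$, list the chords of the chains of its nonempty color classes as $e_1,\dots,e_m$, in increasing order of color. A \emph{decoration} of $\gamma$ is a choice of a $T$-path $\wp_i$ for each $e_i$ such that
\[\mu(\wp_1)+\dots+\mu(\wp_m)=D\quad\text{modulo }\Z[0,\infty].\]
Its \emph{degree} is
\[\deg(\gamma,\wp)=\frac{\dim X_D}{2}+\frac{\asc(\gamma)-\des(\gamma)}{4}+\frac18\sum_{i<j}\langle\mu(\wp_i),\mu(\wp_j)\rangle.\]

\begin{theorem}\label{t:positive}
For every Hessenberg degeneracy locus $X_D$,
\[\omega\cF(X_D)=\sum_{(\gamma,\wp)}q^{\deg(\gamma,\wp)}x_\gamma,\]
summed over the decorated proper colorings. In particular, let $w\in S_n$ avoid $3412$ and write $w=w_D$ for a staircase with all weights $1$. Then the trace of $q^{\ell(w)/2}C'_w$ on the induced sign module $\mathsf M_\alpha$ is $\sum q^{\deg(\gamma,\wp)}$, summed over the decorated colorings that use each color $c$ exactly $\alpha_c$ times.
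\end{theorem}
\begin{proof}
By Lemma \ref{l:laurent}(2), the coefficient of $[D]$ in $\csf(\sigma)$ is its Laurent coefficient at $X^D$. Expand each chord by Lemma \ref{l:laurent}(1) and apply Theorem \ref{t:main}. The last assertion follows from Proposition \ref{p:basic} and Theorem \ref{t:lusztig}.
\end{proof}

\subsection{Products}
Let $w_1,\dots,w_m\in S_n$ avoid $3412$. Choose staircases $\sigma_j$ with all weights $1$ and diagrams $D_j$ such that $w_j=w_{D_j}$. For maps $\gamma,\gamma':[n]\to\{1,2,\dots\}$ with $x_\gamma=x_{\gamma'}$, let $c_j(\gamma,\gamma')$ be the coefficient of $[D_j]$ in the product
\[C_{\gamma^{-1}(1),\gamma'^{-1}(1)}*C_{\gamma^{-1}(2),\gamma'^{-1}(2)}*\cdots\]
formed with $\sigma_j$. As above, this coefficient is a sum of powers of $v$ indexed by families of $T$-paths.

\begin{theorem}\label{t:product}
We have
\[\omega\,\ch(C'_{w_m}\cdots C'_{w_1})=\sum c_1(\gamma_1,\gamma_2)\,c_2(\gamma_2,\gamma_3)\cdots c_m(\gamma_m,\gamma_1)\,x_{\gamma_1},\]
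summed over all $(\gamma_1,\dots,\gamma_m)$ with $x_{\gamma_1}=\dots=x_{\gamma_m}$.
\end{theorem}
\begin{proof}
Restrict to the maps $\gamma$ with $x_\gamma=x_1^{\alpha_l}\cdots x_l^{\alpha_1}$. By Proposition \ref{p:entries}, $c_j(\gamma,\gamma')$ is the matrix entry of $C'_{w_j}$ on $\mathsf M_\alpha$ from $\gamma$ to $\gamma'$. So on both sides the coefficient of this monomial is the trace of $C'_{w_m}\cdots C'_{w_1}$ on $\mathsf M_\alpha$.
\end{proof}

Reversals avoid $3412$, so Theorem \ref{t:product} applies to all the products considered in \cite{KLS,CS}.

\begin{remark}
One would like such a formula for every Lusztig variety, that is, for rank conditions that do not form a chain. We do not obtain this. By Propositions \ref{p:basic} and \ref{p:key}, the skein algebra of a polygon sees exactly the $3412$-avoiding permutations, and we reach other elements $C'_w$ only when they are proportional to a product as in Theorem \ref{t:product}. Our formulas are positive in the monomial basis. Positivity in the elementary basis, established for unit interval graphs in \cite{Hik} at $q=1$ and in \cite{OAI} coefficientwise, is a separate question that we do not address.
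\end{remark}

\begin{thebibliography}{CHSS}
\bibitem[AN1]{AN1} A. Abreu and A. Nigro, \emph{A geometric approach to characters of Hecke algebras}, J. Reine Angew. Math. 821 (2025).
\bibitem[AN2]{AN2} A. Abreu and A. Nigro, \emph{An update on Haiman's conjectures}, Forum Math. Sigma 12 (2024).
\bibitem[AN3]{AN3} A. Abreu and A. Nigro, \emph{Parabolic Lusztig varieties and chromatic symmetric functions}, arXiv:2212.13497.
\bibitem[BC]{BC} P. Brosnan and T. Chow, \emph{Unit interval orders and the dot action on the cohomology of regular semisimple Hessenberg varieties}, Adv. Math. 329 (2018).
\bibitem[CKLP]{CKLP} G. Cerulli Irelli, B. Keller, D. Labardini-Fragoso and P.-G. Plamondon, \emph{Linear independence of cluster monomials for skew-symmetric cluster algebras}, Compos. Math. 149 (2013).
\bibitem[CHSS]{CHSS} S. Clearman, M. Hyatt, B. Shelton and M. Skandera, \emph{Evaluations of Hecke algebra traces at Kazhdan-Lusztig basis elements}, Electron. J. Combin. 23 (2016).
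\bibitem[CS]{CS} A. Clearwater and M. Skandera, \emph{Total nonnegativity and induced sign characters of the Hecke algebra}, arXiv:2007.14512.
\bibitem[Du]{Du} J. Du, \emph{Canonical bases for irreducible representations of quantum $GL_n$}, Bull. London Math. Soc. 24 (1992).
\bibitem[FK]{FK} I. Frenkel and M. Khovanov, \emph{Canonical bases in tensor products and graphical calculus for $U_q(\mathfrak{sl}_2)$}, Duke Math. J. 87 (1997).
\bibitem[Ful]{Ful} W. Fulton, \emph{Flags, Schubert polynomials, degeneracy loci, and determinantal formulas}, Duke Math. J. 65 (1992).
\bibitem[GK]{GK} F. Gantmacher and M. Krein, \emph{Oscillation matrices and kernels and small vibrations of mechanical systems}, AMS Chelsea, 2002.
\bibitem[GP]{GP} M. Guay-Paquet, \emph{A second proof of the Shareshian-Wachs conjecture, by way of a new Hopf algebra}, arXiv:1601.05498.
\bibitem[Hai]{Hai} M. Haiman, \emph{Hecke algebra characters and immanant conjectures}, J. Amer. Math. Soc. 6 (1993).
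\bibitem[Hik]{Hik} T. Hikita, \emph{A proof of the Stanley-Stembridge conjecture}, arXiv:2410.12758.
\bibitem[KLS]{KLS} R. Kaliszewski, J. Lambright and M. Skandera, \emph{Bases of the quantum matrix bialgebra and induced sign characters of the Hecke algebra}, arXiv:1802.04856.
\bibitem[KaL]{KaL} D. Kazhdan and G. Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. 53 (1979); \emph{Schubert varieties and Poincar\'e duality}, Proc. Sympos. Pure Math. 36 (1980).
\bibitem[KL]{KL} Y.-H. Kiem and D. Lee, \emph{Birational geometry of generalized Hessenberg varieties and the generalized Shareshian-Wachs conjecture}, arXiv:2208.12282.
\bibitem[KS]{KS} M. Konvalinka and M. Skandera, \emph{Generating functions for Hecke algebra characters}, Canad. J. Math. 63 (2011).
\bibitem[Las]{Las} A. Lascoux, \emph{Polyn\^omes de Kazhdan-Lusztig pour les vari\'et\'es de Schubert vexillaires}, C. R. Acad. Sci. Paris 321 (1995).
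\bibitem[Lus]{Lus} G. Lusztig, \emph{Character sheaves I--V}, Adv. Math. 56--61 (1985--1986).
\bibitem[Mul]{Mul} G. Muller, \emph{Skein and cluster algebras of marked surfaces}, Quantum Topol. 7 (2016).
\bibitem[OAI]{OAI} OpenAI, \emph{Elementary positivity of chromatic quasisymmetric functions}, preprint, September 2026, github.com/openai/math.
\bibitem[PSSW]{PSSW} T. Parisi, B. Spahiu, M. Skandera and J. Wang, \emph{On Kazhdan-Lusztig basis elements having no reversal factorization}, arXiv:2605.21733.
\bibitem[Sch]{Sch} R. Schiffler, \emph{A cluster expansion formula ($A_n$ case)}, Electron. J. Combin. 15 (2008).
\bibitem[SW]{SW} J. Shareshian and M. Wachs, \emph{Chromatic quasisymmetric functions}, Adv. Math. 295 (2016).
\bibitem[Sin]{Sin} R. Singh, \emph{Conormal varieties of covexillary Schubert varieties}, arXiv:2203.14407.
\bibitem[Zel]{Zel} A. Zelevinsky, \emph{Small resolutions of singularities of Schubert varieties}, Funct. Anal. Appl. 17 (1983).
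\end{thebibliography}

\end{document}
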